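\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}
\newtheorem{lettercor}[letterthm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\DeclareMathOperator{\CL}{CL}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\cO}{\mathcal O}

\title[Rational conjugator length exponents]{Rational conjugator length exponents in nilpotent groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Der\'e and Vandermeersch proved that $n^\alpha$ is the conjugator length function of a 2-step nilpotent group for each rational $\alpha\geq2$. We give a short proof using a different family of groups. The commutator map is chosen so that the conjugacy equations can be solved for one unknown at a time. The upper bound then comes from the fact that a nonzero algebraic integer has norm at least $1$ in absolute value, and the lower bound from Minkowski's lattice point theorem. No graph theory, unit theorem or Mal'cev theory is needed.
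\end{abstract}

\maketitle

\section{Introduction}

\noindent
Fix a word norm $|\cdot|$ on a finitely generated group $G$. The \emph{conjugator length function} $\CL_G(n)$ is the least integer $\ell\geq 0$ with the following property: whenever $g,h\in G$ are conjugate and $|g|,|h|\leq n$, some $f\in G$ with $|f|\leq\ell$ satisfies $f^{-1}gf=h$. Its growth type is independent of the word norm. The survey \cite{BRS26} gives an account of this invariant.

The growth types that occur among all finitely generated groups were determined by Vandeputte \cite{Van26} and by Goffer--Mihaila--Osin \cite{GMO26}. Finitely presented examples with nonintegral exponents are due to Bridson--Riley \cite{BR25} and Gillis--Wagner \cite{GW26}. For solvable groups, Bridson--Riley--Sale raise the following problem.

\begin{question}[{see \cite[Open Problem 4.12]{BRS26}}]\label{q:BRS}
What are the possible growth types of $\CL_G$ when $G$ is polycyclic, or finitely presented and metabelian?
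\end{question}

\noindent
Finitely generated nilpotent groups of class $2$ belong to both families. Conjugator length in nilpotent groups is polynomially bounded \cite{JOR10,MMNV22}, and Bridson--Riley showed that each integer exponent $d\geq2$ is attained \cite{BR26a}, even in class $2$ \cite{BR26b}. Der\'e--Vandermeersch then obtained all rational exponents $\alpha\geq 2$. The purpose of this note is to give a simpler proof of their theorem.

\begin{letterthm}[{\cite[Theorem A]{DV26}}]\label{thm:main}
For each rational number $\alpha\geq2$, some finitely generated torsion-free 2-step nilpotent group $G_\alpha$ satisfies $\CL_{G_\alpha}(n)\simeq n^\alpha$.
\end{letterthm}

For completeness, we also derive their description of the closure of the set of exponents.

\begin{lettercor}[{\cite[Corollary B]{DV26}}]\label{cor:spectrum}
The set of $\alpha\geq0$ such that $\CL_G(n)\simeq n^\alpha$ for some finitely generated nilpotent group $G$ has closure $\{0\}\cup[2,\infty)$. The closure is the same if $G$ is required to have class at most $2$.
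\end{lettercor}

The proof in \cite{DV26} uses a Galois-twisted rational form of the Lie algebra associated to a power of a cycle graph. Its conjugacy equations couple all the Galois conjugates of the unknown. For the upper bound, estimates have to be carried along well-chosen paths in the graph. This takes a connectivity theorem for graph powers, Menger's theorem, a weighted path lemma and Helly's theorem. The lower bound uses Dirichlet's unit theorem, followed by an estimate along a whole line of solutions.

We avoid these steps by changing the group. Our conjugacy equations have two unknowns $x,y$ in a ring of algebraic integers, and take the form
\[
a\wedge x=\delta_1,\qquad b\wedge y=\delta_2,\qquad a\ast y-x\ast b=\delta_3 .
\]
The product $\ast$ determines the exponent. The two wedge equations serve to decouple the third equation. If $a$ is at least as large as $b$, then the first equation allows us to make $x$ so small that $x\ast b$ is negligible. What remains is a bound on $a\ast y$, and one division bounds $y$. If $b$ is the larger, the roles are reversed. In the lower bound we take $a=0$, so that $x$ is uniquely determined.

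The wedge equations and this decoupling are the new ingredients. The reduction of conjugacy to linear equations follows Bridson--Riley \cite{BR26b}. From \cite{DV26} we take the idea of twisting a bracket by Galois automorphisms of a totally real field, the use of the field norm to limit how many conjugates can be small, and the shortening of a conjugator by a power of the element being conjugated. Our lower bound also follows their pattern: choose an algebraic integer with prescribed small conjugates, then round a real solution to a lattice point. We do not reprove the other results of \cite{DV26}, on commensurability, quasi-isometry and continued fractions.

\subsection{Notation}
For functions $f,g\colon\{1,2,\ldots\}\to[0,\infty)$, the relation $f\preceq g$ means that there is an integer $C\geq1$ with $f(n)\leq Cg(Cn+C)+C$ for all $n$, and $f\simeq g$ means $f\preceq g\preceq f$. We write $X\ll Y$ when $X\leq CY$ for a constant $C$ that depends only on the group and the norms, and $X\asymp Y$ when $X\ll Y\ll X$. A \emph{norm} on a free Abelian group $V$ of finite rank is the restriction of a norm on $V\otimes\mathbb R$. Commutators are $[g,h]=g^{-1}h^{-1}gh$.

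\section{Preliminary tools: alternating maps and number fields}\label{sec:prelim}

\noindent
The material in this section is standard. In \S\ref{subsec:groups} we turn conjugator length in class $2$ into a problem of linear algebra over $\mathbb Z$, and in \S\ref{subsec:fields} we list the number theory that we use.

\subsection{Conjugator length via alternating maps}\label{subsec:groups}
Let $V$ and $W\neq0$ be normed free Abelian groups of finite rank, and let $\omega\colon V\times V\to W$ be an alternating bilinear map whose values generate $W$. Choose a basis $e_1,\ldots,e_d$ of $V$ and, in these coordinates, put $\beta(v,w)=\sum_{i<j}v_iw_j\,\omega(e_i,e_j)$. Let $G_\omega$ be the set $V\times W$ with the group law
\[
(v,z)(w,t)=\bigl(v+w,\;z+t+\beta(v,w)\bigr);
\]
compare \cite[\S11C]{Seg83}. Since $\beta(v,w)-\beta(w,v)=\omega(v,w)$, we have
\begin{equation}\label{eq:conj}
(w,t)^{-1}(v,z)(w,t)=\bigl(v,\,z+\omega(v,w)\bigr),
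\qquad
\bigl[(v,z),(w,t)\bigr]=\bigl(0,\omega(v,w)\bigr).
\end{equation}
So $G_\omega$ is torsion-free, nilpotent of class $2$, and generated by the elements $g_i=(e_i,0)$. We use the word norm for these generators. The next lemma is a special case of Guivarc'h's estimate \cite{Gui73}.

\begin{lemma}\label{lem:word}
$|(v,z)|\asymp\max\{\|v\|,\|z\|^{1/2}\}$.
\end{lemma}

\begin{proof}
Right multiplication by $g_i^{\pm1}$ changes $v$ by $\pm e_i$ and changes $z$ by $\pm\beta(v,e_i)$. Hence a word of length $\ell$ represents an element with $\|v\|\ll\ell$ and $\|z\|\ll\ell^2$.

Conversely, $(v,z)=g_d^{v_d}\cdots g_1^{v_1}\cdot(0,z)$, so it suffices to show $|(0,z)|\ll\|z\|^{1/2}$. Expressing a basis of $W$ in terms of the $\omega(e_i,e_j)$, we can write $z=\sum_{i<j}m_{ij}\,\omega(e_i,e_j)$ with integers $|m_{ij}|\ll\|z\|$. Any integer $m$ equals $m_1m_2+m_3$ for integers $m_1,m_2,m_3$ of size $\ll|m|^{1/2}$. Then $(0,m\,\omega(e_i,e_j))=[g_i^{m_1},g_j^{m_2}]\,[g_i^{m_3},g_j]$ has length $\ll|m|^{1/2}$.
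\end{proof}

Define
\[
F_\omega(n):=\max_{\substack{v\in V,\ \delta\in\omega(v,V)\\ \|v\|\leq n,\ \|\delta\|\leq n^2}}\ \min\bigl\{\|w\| \bigm| w\in V,\ \omega(v,w)=\delta\bigr\}.
\]

\begin{lemma}\label{lem:CL}
$\CL_{G_\omega}\simeq F_\omega$.
\end{lemma}

\begin{proof}
By \eqref{eq:conj}, the conjugate pairs are $(v,z)$, $(v,z+\delta)$ with $\delta\in\omega(v,V)$, and the conjugators of such a pair are the $(w,t)$ with $\omega(v,w)=\delta$. We may take $t=0$, so by Lemma~\ref{lem:word} a shortest conjugator has length $\asymp\min\{\|w\|\mid\omega(v,w)=\delta\}$. If both elements have length at most $n$, then $\|v\|\ll n$ and $\|\delta\|\ll n^2$. Conversely, if $\|v\|\leq n$ and $\|\delta\|\leq n^2$, then $(v,0)$ and $(v,\delta)$ have length $\ll n$.
\end{proof}

\subsection{Totally real Galois fields}\label{subsec:fields}
Let $K\subset\mathbb R$ be a finite Galois extension of $\mathbb Q$, with Galois group $\Gamma$ of order $r$ and ring of integers $\cO$. For $a\in\cO$, put $\|a\|=\max_{\sigma\in\Gamma}|\sigma(a)|$. For a tuple of elements of $\cO$, let $\|\cdot\|$ be the largest norm of an entry. We need the following textbook facts; see \cite[Ch.~I, \S\S2, 4, 5, 10]{Neu99}.
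\begin{enumerate}
\item[(N1)] If $0\neq a\in\cO$, then $\prod_{\sigma\in\Gamma}\sigma(a)$ is a nonzero integer. In particular, $\|a\|\geq1$.
\item[(N2)] The map $a\mapsto(\sigma(a))_{\sigma\in\Gamma}$ embeds $\cO$ as a full lattice in $\mathbb R^\Gamma$. In particular, there is $R>0$ such that every point of $\mathbb R^\Gamma$ is within distance $R$ of $\cO$ in the supremum norm.
\item[(N3)] (Minkowski) A convex subset of $\mathbb R^\Gamma$ that is symmetric about $0$, and has volume greater than $2^r$ times the covolume of $\cO$, contains a nonzero point of $\cO$.
\item[(N4)] For $N\geq3$, the real field $\mathbb Q(\cos(2\pi/N))$ is Galois over $\mathbb Q$ of degree $\varphi(N)/2$, where $\varphi$ is Euler's function.
\end{enumerate}

\section{Every rational exponent occurs (Theorem~\ref{thm:main})}\label{sec:main}

\begin{thmA}
For each rational number $\alpha\geq2$, some finitely generated torsion-free 2-step nilpotent group $G_\alpha$ satisfies $\CL_{G_\alpha}(n)\simeq n^\alpha$.
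\end{thmA}

\subsection{Construction of $G_\alpha$}
Write $\alpha-1=p/q$ with integers $p\geq q\geq1$. In \S\ref{subsec:fields}, take $K=\mathbb Q(\cos(2\pi/N))$ with $N=(2p)^2$. By (N4), its degree is $r=p\,\varphi(2p)$. Let $S\subset\Gamma$ be any subset with $k:=q\,\varphi(2p)$ elements. All that matters about these choices is that $r=k(\alpha-1)$, that is,
\begin{equation}\label{eq:balance}
\bigl(n^{2-\alpha}\bigr)^{k}\cdot n^{r-k}=1\qquad\text{for all }n\geq1.
\end{equation}

For $a,x\in\cO$, define
\[
a\wedge x:=\bigl(\sigma(a)\tau(x)-\sigma(x)\tau(a)\bigr)_{\sigma,\tau\in\Gamma},
\qquad
a\ast x:=\bigl(a\cdot s(x)\bigr)_{s\in S}.
\]
Note that $\|a\ast x\|\leq\|a\|\,\|x\|$. On $V:=\cO\times\cO$, consider the alternating $\mathbb Z$-bilinear map
\[
\omega\bigl((a,b),(x,y)\bigr):=\bigl(a\wedge x,\;\; b\wedge y,\;\; a\ast y-x\ast b\bigr).
\]
Let $W$ be the group generated by its values, which is nonzero since $1\ast1\neq0$. Both $V$ and $W$ consist of tuples of elements of $\cO$ and carry the norm $\|\cdot\|$. We set $G_\alpha:=G_\omega$. By Lemma~\ref{lem:CL}, it suffices to prove $F_\omega(n)\simeq n^\alpha$.

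\subsection{Lower bound $n^\alpha\preceq F_\omega(n)$}

\begin{lemma}\label{lem:pair}
For every $n\geq1$ there are $b,x\in\cO$ with $0<\|b\|\ll n$, $\|x\ast b\|\ll n^2$ and $\|x\|\geq n^\alpha$.
\end{lemma}

\begin{proof}
Fix $C$ such that $C^r$ exceeds the covolume of $\cO$. The box in $\mathbb R^\Gamma$ given by $|t_\sigma|\leq Cn^{2-\alpha}$ for $\sigma\in S$ and $|t_\sigma|\leq Cn$ for $\sigma\notin S$ has volume $(2C)^r$, by \eqref{eq:balance}. So (N3) gives a nonzero $b\in\cO$ with
\[
\|b\|\leq Cn,\qquad |s(b)|\leq Cn^{2-\alpha}\quad\text{for }s\in S.
\]
Apply (N2) to the point whose coordinate at $\mathrm{id}\in\Gamma$ is $n^\alpha+R$ and whose other coordinates are $0$. This gives $x\in\cO$ with
\[
n^\alpha\leq x\leq n^\alpha+2R,\qquad |\sigma(x)|\leq R\quad\text{for }\sigma\neq\mathrm{id}.
\]
For $s\in S$ we get $|x\cdot s(b)|\ll n^\alpha n^{2-\alpha}=n^2$, and $|\sigma(x\cdot s(b))|\leq RCn$ for $\sigma\neq\mathrm{id}$.
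\end{proof}

\begin{proposition}\label{prop:lower}
$n^\alpha\preceq F_\omega(n)$.
\end{proposition}

\begin{proof}
With $b,x$ as in Lemma~\ref{lem:pair}, put $v=(0,b)$ and $\delta=\omega(v,(x,0))=(0,0,-x\ast b)$. Then $\|v\|\ll n$ and $\|\delta\|\ll n^2$. Any solution $w=(x',y')$ of $\omega(v,w)=\delta$ satisfies $x'\ast b=x\ast b$. As $b\neq0$, this gives $x'=x$, and so $\|w\|\geq n^\alpha$.
\end{proof}

\subsection{Upper bound $F_\omega(n)\preceq n^\alpha$}
We first bound the cost of dividing by $a$, on either side of $\ast$.

\begin{lemma}\label{lem:divide}
If $a,y\in\cO$ and $0<\|a\|\leq n$, then $\|y\|\leq n^{\alpha-2}\min\{\|a\ast y\|,\|y\ast a\|\}$.
\end{lemma}

\begin{proof}
Any set of $k$ elements of $\Gamma$ contains some $\tau$ with $|\tau(a)|\geq n^{2-\alpha}$. Otherwise \eqref{eq:balance} would give $\prod_{\tau\in\Gamma}|\tau(a)|<1$, contrary to (N1).

Choose $\sigma$ with $|\sigma(y)|=\|y\|$. For $s\in S$, apply $\sigma s^{-1}$ to the entry $a\cdot s(y)$ of $a\ast y$, and apply $\sigma$ to the entry $y\cdot s(a)$ of $y\ast a$. This shows that
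\[
|(\sigma s^{-1})(a)|\,\|y\|\leq\|a\ast y\|,\qquad |(\sigma s)(a)|\,\|y\|\leq\|y\ast a\|.
\]
Both $\sigma S^{-1}$ and $\sigma S$ have $k$ elements, so the lemma follows.
\end{proof}

\begin{proposition}\label{prop:upper}
$F_\omega(n)\leq3n^\alpha$.
\end{proposition}

\begin{proof}
Let $v=(a,b)$ and $w=(x,y)$ satisfy $\|v\|\leq n$ and $\|\omega(v,w)\|\leq n^2$. We look for a solution of norm at most $3n^\alpha$ to the same equation. If $v=0$, then $0$ is one, so let $v\neq0$. Since $\omega(v,v)=0$, we are free to subtract an integer multiple of $v$ from $w$.

Suppose that $\|a\|\geq\|b\|$, and choose $\sigma$ with $|\sigma(a)|=\|a\|$. After subtracting a multiple of $v$, we may assume $|\sigma(x)|\leq\|a\|$. For every $\tau\in\Gamma$,
\[
\|a\|\,|\tau(x)|=|\sigma(a)\tau(x)|\leq\|a\wedge x\|+|\sigma(x)\tau(a)|\leq2n^2 .
\]
Thus $\|a\|\,\|x\|\leq2n^2$. As $\|a\|\geq1$, this gives $\|x\|\leq2n^2\leq 2n^\alpha$. As $\|a\|\geq\|b\|$, it also gives $\|x\ast b\|\leq2n^2$. The third component of $\omega(v,w)$ now shows that $\|a\ast y\|\leq3n^2$, and Lemma~\ref{lem:divide} yields $\|y\|\leq3n^\alpha$.

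If $\|b\|>\|a\|$, the same argument with $b\wedge y$ arranges that $\|b\|\,\|y\|\leq2n^2$. Then $\|y\|\leq2n^2$ and $\|x\ast b\|\leq3n^2$, and Lemma~\ref{lem:divide} yields $\|x\|\leq3n^\alpha$.
\end{proof}

Propositions~\ref{prop:lower} and~\ref{prop:upper}, together with Lemma~\ref{lem:CL}, prove Theorem~\ref{thm:main}.

\begin{remark}[Lie algebra formulation]
The rational Mal'cev Lie algebra of $G_\alpha$ is $(V\oplus W)\otimes\mathbb Q$, with bracket $\omega$ on $V$ and with $W$ central. So we also recover the version of Theorem~\ref{thm:main} for rational Lie algebras stated in \cite[\S4]{DV26}. This algebra is again a rational form of a graph Lie algebra, in the sense of Der\'e--Witdouck \cite{DW23}. The graph consists of two complete graphs on $\Gamma$, with the vertex $\sigma$ of the first joined to the vertices $\sigma s$, $s\in S$, of the second. This description plays no part in the proof.
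\end{remark}

\section{The gap below $2$ (Corollary~\ref{cor:spectrum})}

\noindent
The group $\mathbb Z$ has exponent $0$. Given Theorem~\ref{thm:main}, Corollary~\ref{cor:spectrum} therefore follows from the next proposition. It is a weak form of the universal lower bound in \cite[\S2.3]{DV26}, and we adapt that argument so that it runs directly in the group.

\begin{proposition}
If $G$ is finitely generated and nilpotent, then $\CL_G$ is bounded or $n^2\preceq\CL_G(n)$.
\end{proposition}

\begin{proof}
Let $\gamma_i$ denote the terms of the lower central series. If $\gamma_2$ is finite, then the centralizer of each generator has finite index, and hence so does the center. Conjugators can then be chosen in a fixed finite transversal of the center, so $\CL_G$ is bounded.

Otherwise, let $c\geq2$ be maximal such that $\gamma_c$ is infinite. The finitely generated Abelian group $\gamma_c/\gamma_{c+1}$ is infinite, so it has a nonzero homomorphism $\lambda$ to $\mathbb Z$. The commutator map $\gamma_{c-1}\times G\to\gamma_c/\gamma_{c+1}$ is a homomorphism in each variable and its values generate. Choose $u\in\gamma_{c-1}$ and $g\in G$ with $\lambda([u,g])\neq0$. The conjugate
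\[
h_n:=g^{-n^2}ug^{n^2}=u\,[u,g^{n^2}]\in u\,[u^n,g^n]\,\gamma_{c+1}
\]
has length $\ll n$, because $\gamma_{c+1}$ is finite. If $f^{-1}uf=h_n$, then $\lambda([u,f])=n^2\lambda([u,g])$. Since $f\mapsto\lambda([u,f])$ is a homomorphism $G\to\mathbb Z$, it follows that $n^2\ll|f|$.
\end{proof}

\section*{Acknowledgments and AI tool disclosure}
\noindent
Theorem~\ref{thm:main} and Corollary~\ref{cor:spectrum} are due to Der\'e and Vandermeersch. Only the groups $G_\alpha$ and the resulting proof are offered as new. This note was written by an AI model.

\end{document}
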